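\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip,enumitem}
\numberwithin{equation}{section}
\setlist{nosep}
\setenumerate[1]{label={(\arabic*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{L\'evy Processes on Groups of Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

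\begin{document}
\maketitle

\begin{abstract}
We extend Hunt's L\'evy--Khintchine theorem from Lie groups to the group of smooth diffeomorphisms of a manifold. First we prove, with no moment hypothesis, that every L\'evy process in this group solves a stochastic differential equation driven by a L\'evy process in a nuclear space of smooth maps. For a compact manifold we then show that the continuous convolution semigroups on the group correspond one-to-one to triplets made of a smooth vector field, a smooth covariance kernel, and a measure that integrates $1\wedge\|g-\id\|_{C^k}^2$ for every $k$. Finally, we give necessary and sufficient conditions, involving only real random variables, for compositions of independent identically distributed diffeomorphisms to converge to a flow.
\end{abstract}

\section{Introduction}

A L\'evy flow is a process with stationary independent increments in the diffeomorphism group of a manifold. Such flows model transport by a noise without memory, and they are usually produced by solving a stochastic differential equation (see e.g. \cite{Applebaum, Kunita}). Two basic questions are whether all L\'evy flows arise in this way, and how to list them. In a finite-dimensional Lie group the list is given by Hunt's theorem \cite{Hunt}: continuous convolution semigroups correspond to triplets made of a drift, a covariance and a L\'evy measure. The associated equation was derived by Applebaum and Kunita \cite{ApplebaumKunita}.

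For flows with continuous paths both questions were answered by Baxendale \cite{Baxendale}; see also \cite{LeJanWatanabe} and Chapter 4 of \cite{Kunita}. Flows with jumps were constructed by Fujiwara and Kunita \cite{FujiwaraKunita} on Euclidean space, and on manifolds in \cite{Fujiwara, ApplebaumKunita}. However, the converse results of that theory are conditional. In \cite{FujiwaraKunita} one assumes that the flow has moments, that its infinitesimal mean and covariance exist, and that certain moments of the two-point motion are of order $t$. These hypotheses allow flows of low spatial regularity, but they presuppose the infinitesimal structure that Hunt's theorem delivers. To our knowledge it has remained open whether every L\'evy flow of smooth diffeomorphisms has a generator of L\'evy--Khintchine type, and which L\'evy measures can occur. The purpose of this paper is to settle both points. The main obstacles are that no neighborhood of the identity is bounded and that composition loses derivatives.

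Our method comes from the work of Fonseca-Mora \cite{FM} on semimartingales in the dual of a nuclear space. There a process is decomposed against one test function at a time, after the jumps outside a \emph{bounded} set have been removed, and the scalar pieces are then assembled by means of Hilbertian seminorms and a regularization theorem. This applies to flows because diffeomorphisms lie in a space of smooth maps, which is the dual of a nuclear space of distributions. What has to be added is a reason for the flow to have any semimartingale structure, and a way to carry that structure back to the identity of the group.

In Sect.~\ref{secNotation} we fix the notation and state the results that we borrow. Sect.~\ref{secWalks} contains the main estimate, Theorem \ref{theoControl}: if a sequence of random walks in the group is tight, then the truncated mean and second moment of one step are of the order of the time step, in every $C^k$ seminorm. For the proof we average the reversed walk up to its exit from a compact set. This gives smooth coordinates in which the forward walk is a martingale plus a bounded drift. Averaging in time to obtain good coordinates is a classical device (compare \cite{BochnerMontgomery, Baxendale}); the reversal and the stopping free it from moment assumptions. The regularization theorem of \cite{FM} then produces the L\'evy--Khintchine triplet (Proposition \ref{propTriplet}).

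In Sect.~\ref{secCanonical} we prove our first main result, Theorem \ref{theoCanonical}. On an arbitrary manifold, every L\'evy flow has a unique triplet, is determined in law by it, and solves the corresponding equation on its own probability space.

Finally, in Sect.~\ref{secCompact} the manifold is compact. Theorem \ref{theoHunt} is the full analogue of Hunt's theorem. Its existence half is close to the constructions in \cite{Fujiwara, FujiwaraKunita}, and we obtain it from a convergence result that we need in any case. Theorem \ref{theoCLT} solves the functional central limit problem for identically distributed steps. Limit theorems on Lie groups go back to Wehn \cite{Wehn} and Feinsilver \cite{Feinsilver}. For flows with jumps, sufficient conditions were given in \cite{MatsumotoShigekawa, FujiwaraKunita2}. Our conditions are also necessary.

\section{Definitions and Notation}\label{secNotation}

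Let $M$ be a connected smooth manifold without boundary, embedded as a closed submanifold of some $\R^d$. We write $\Pi(x)$ for the orthogonal projection onto $T_xM$ and $\nabla$ for the tangential gradient, applied componentwise. The space $E=C^\infty(M;\R^d)$ carries the seminorms
$$|u|_{O,k}=\max_{j\le k}\,\sup_{O}|\nabla^ju|,\qquad O\subseteq M \text{ open and relatively compact},\ k\in\N .$$
It is a nuclear Fr\'echet space, so its closed bounded sets are compact. Its strong dual $\Phi$, the space of compactly supported $\R^d$-valued distributions on $M$, is nuclear and barrelled, and $\Phi'=E$ (see \cite{Treves}). A \emph{vector field} is an element of $E$ that is everywhere tangent to $M$.

The letters $p,q$ denote continuous seminorms on $E$. Each of them is dominated by a Hilbertian one. By nuclearity, if $p$ is Hilbertian there are $\phi_j\in\Phi$ and a Hilbertian $q$, with dual norm $q'$, such that
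\begin{equation}\label{eqHS}
p(u)^2=\sum_j\inner{u}{\phi_j}^2,\qquad \sum_jq'(\phi_j)^2<\infty .
\end{equation}

Let $\Q$ be a continuous, symmetric, non-negative bilinear form on $\Phi$. The Hilbert space dual to $(\Phi,\Q)$ is a separable subspace of $E$. If $(V_i)$ is an orthonormal basis of it, then
\begin{equation}\label{eqVi}
\Q(\phi,\phi)=\sum_i\inner{V_i}{\phi}^2,\qquad \sum_ip(V_i)^2<\infty\quad\text{for every }p .
\end{equation}
Indeed, for $p$ as in \eqref{eqHS} the last sum is $\sum_j\Q(\phi_j,\phi_j)\le C\sum_jq'(\phi_j)^2$. By the kernel theorem these forms correspond one-to-one to the smooth, symmetric, non-negative definite kernels on $M\times M$, through $a(x,y)=\sum_iV_i(x)\otimes V_i(y)$. We call $a$ a \emph{covariance kernel} if $a(x,y)\in T_xM\otimes T_yM$, that is, if the $V_i$ are vector fields.

Let $G\subseteq E$ be the group of $C^\infty$ diffeomorphisms of $M$. With the induced topology it is a Polish group, and its unit $\id$ is the inclusion of $M$ in $\R^d$. For $K\subseteq G$ we put $K^c=G\setminus K$. We denote by $\mathbb D$ the Skorokhod space of c\`adl\`ag paths from $\R_+$ to $G$.

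Let $\pi$ be the normal retraction of a tubular neighborhood onto $M$, and let $\chi$ be a smooth function supported in that neighborhood and equal to $1$ near $M$. Then $\tilde u=\chi\cdot(u\circ\pi)$ defines a continuous linear extension operator from $E$ to $C^\infty(\R^d;\R^d)$.

\begin{lemm}\label{lemmComp}
Let $K\subseteq G$ be compact. For every $p$ there is a $q$ such that, for $u\in E$ and $g\in K$,
\begin{enumerate}
\item $p(u\circ g)\le q(u)$,
\item $p(u\circ g-u)\le q(u)\,q(g-\id)$,
\item $p\big(u\circ g-u-D\tilde u\,(g-\id)\big)\le q(u)\,q(g-\id)^2$.
\end{enumerate}
\end{lemm}
\begin{proof}
We may take $p=|\cdot|_{O,k}$. The segments from $x$ to $g(x)$, for $x\in O$ and $g\in K$, lie in one ball, and each derivative of $g$ is bounded on $O$ uniformly in $g\in K$. Write Taylor's formula with integral remainder for $\tilde u$ along these segments, and differentiate it in $x$.
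\end{proof}

To $g\in G$ we attach the vector field $\ell(g)=\Pi\,(g-\id)$. Part (3) with $u=\id$ gives
\begin{equation}\label{eqEll}
p\big(g-\id-\ell(g)\big)\le C\,q(g-\id)^2,\qquad g\in K .
\end{equation}

\begin{defi}
A \emph{L\'evy flow} is a $G$-valued c\`adl\`ag process $\xi=(\xi_t:t\ge0)$ with $\xi_0=\id$ such that, for $s\le t$, the increment $\xi_{s,t}=\xi_t\circ\xi_s^{-1}$ is independent of $(\xi_r:r\le s)$ and has the law of $\xi_{t-s}$.
\end{defi}

\begin{defi}\label{defiTriplet}
A \emph{triplet} $(b,a,\nu)$, relative to a compact set $K\subseteq G$, consists of a vector field $b$, a covariance kernel $a=\sum_iV_i\otimes V_i$, and a Borel measure $\nu$ on $G$, the \emph{L\'evy measure}, such that
$$\nu(\{\id\})=0,\qquad \nu(K^c)<\infty,\qquad \int_Kp(g-\id)^2\,\nu(dg)<\infty\quad\text{for every }p .$$
If $K_1$ is another compact set with $\nu(K_1^c)<\infty$, we identify this triplet with the triplet $(b+\int(\one_{K_1}-\one_K)\ell\,d\nu,\,a,\,\nu)$ relative to $K_1$.
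\end{defi}

For $x=(x_1,\dots,x_m)\in M^m$ and $u\in E$ we write $u(x)=(u(x_1),\dots,u(x_m))$. In this way diffeomorphisms and vector fields act on every $M^m$. The \emph{generator} of a triplet is defined for $m\ge1$ and $f\in C_c^\infty(M^m)$ by
\begin{equation}\label{eqGenerator}
\A f=bf+\frac12\sum_iV_i^2f+\int_G\big(f\circ g-f-\one_K(g)\,\ell(g)f\big)\,\nu(dg).
\end{equation}
By \eqref{eqVi} and \eqref{eqEll}, the formula
\begin{equation}\label{eqDrift}
\m=b+\frac12\sum_iD\tilde V_i\,V_i+\int_K\big(g-\id-\ell(g)\big)\,\nu(dg)
\end{equation}
defines an element of $E$. The sum is a contraction of the derivative of $a$ on the diagonal, so it does not depend on the choice of the $V_i$. If $f$ is extended to a function in $C_c^\infty(\R^{dm})$, then
\begin{equation}\label{eqExtrinsic}
\begin{split}
\A f(x)={}&Df(x)\,\m(x)+\frac12\sum_iD^2f(x)\big(V_i(x),V_i(x)\big)\\
&+\int_G\big[f(g(x))-f(x)-\one_K(g)\,Df(x)(g(x)-x)\big]\,\nu(dg).
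\end{split}
\end{equation}
The \emph{exponent} of the triplet is the function on $\Phi$ given by
\begin{equation}\label{eqExponent}
\eta(\phi)=\mathrm i\inner{\m}{\phi}-\frac12\sum_i\inner{V_i}{\phi}^2
+\int_G\big(e^{\mathrm i\inner{g-\id}{\phi}}-1-\mathrm i\inner{g-\id}{\phi}\one_K(g)\big)\,\nu(dg).
\end{equation}
Neither $\A$ nor $\eta$ is affected by the identification in Definition \ref{defiTriplet}.

\begin{lemm}\label{lemmUnique}
A triplet is determined by its generator.
\end{lemm}
\begin{proof}
For fixed $x$, \eqref{eqExtrinsic} is a L\'evy--Khintchine functional on $\R^{dm}$. It therefore determines the matrices $a(x_i,x_j)$ and, away from the origin, the image of $\nu$ under $g\mapsto g(x)-x$. The evaluations at a countable dense set of points $y$ generate the Borel sets of $G$. Hence $\nu$ is determined on each set $\{g:|g(y)-y|>1/n\}$, where it is finite. These sets cover $G\setminus\{\id\}$. Once $a$ and $\nu$ are known, \eqref{eqGenerator} gives $b$.
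\end{proof}

We will use two known results. A \emph{cylindrical L\'evy process} is a family of linear maps $L_t$ from $\Phi$ to the space $L^0$ of real random variables such that $(L_t(\phi_1),\dots,L_t(\phi_m))_{t\geq 0}$ is a L\'evy process in law for all $\phi_1,\dots,\phi_m$. The next statement combines Theorem 3.7, Example 3.11 and Sect.~5 of \cite{FM}, which build on \cite{FMLevy}. For earlier L\'evy--Khintchine formulas in such spaces see \cite{Fernique, Dettweiler}.

\begin{theo}[Regularization and canonical representation]\label{theoFM}
Let $L$ be a cylindrical L\'evy process such that $(L_t:t\le T)$ is equicontinuous from $\Phi$ to $L^0$ for each $T$. Then $L$ has a version that is a c\`adl\`ag L\'evy process in $E$, and
$$L_t=t\m_0+W_t+\int_0^t\!\!\int_{B}u\,\widetilde N(ds,du)+\int_0^t\!\!\int_{E\setminus B}u\,N(ds,du).$$
Here $\m_0\in E$, and $W$ is a centered Wiener process with a continuous covariance form $\Q$ on $\Phi$. The jump measure $N$ is Poisson with intensity $ds\,\nu_0(du)$ and is independent of $W$, and $\widetilde N$ is its compensated version. Finally, $B=\{\rho'\le1\}$, where $\rho'$ is the dual norm of a continuous Hilbertian seminorm on $\Phi$ and $\int1\wedge\rho'(u)^2\,\nu_0(du)<\infty$.
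\end{theo}

The set $B$ is bounded in $E$, so $\int_Bp^2\,d\nu_0<\infty$ for every $p$. Moreover $W=\sum_iV_iW^i$, with $V_i$ as in \eqref{eqVi} and independent standard Brownian motions $W^i$.

\begin{theo}[\cite{Kallenberg}, Chapters 15 and 16]\label{theoClassical}
For each $n$ let $X_{n,1},X_{n,2},\dots$ be independent and identically distributed in $\R^l$, and let $k_n\to\infty$. If $\sum_{j\le k_n}X_{n,j}$ converges in law, then $(\sum_{j\le k_nt}X_{n,j})_{t\ge0}$ converges in law in the Skorokhod space to a L\'evy process. For $f\in C_c^\infty(\R^l)$, the numbers $k_n(\E f(X_{n,1})-f(0))$ converge to the generator of that process applied to $f$ at $0$. In particular $k_n\Prob(X_{n,1}\in\cdot)$ converges vaguely on $\R^l\setminus\{0\}$ to its L\'evy measure.
\end{theo}

\section{Random Walks in the Diffeomorphism Group}\label{secWalks}

An \emph{array} is a sequence of probability measures $\mu_n$ on $G$ together with positive integers $k_n\to\infty$. Given an array, let $g_{n,1},g_{n,2},\dots$ be independent with law $\mu_n$, and put
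\begin{gather*}
\xi^n_t=g_{n,\lfloor k_nt\rfloor}\circ\dots\circ g_{n,1},\qquad S^n_t=\sum_{j\le k_nt}(g_{n,j}-\id),\\
\lambda_n=k_n\mu_n,\qquad \A_nf=\int_G(f\circ g-f)\,\lambda_n(dg).
\end{gather*}

\subsection{Estimates for a Single Step}

\begin{defi}\label{defiControl}
An array is \emph{controlled} if:
\begin{enumerate}
\item for every $\epsilon>0$ there is a compact $K\subseteq G$ with $\sup_n\lambda_n(K^c)\le\epsilon$;
\item for some compact $K\subseteq G$ with $\sup_n\lambda_n(K^c)<\infty$, and for every $p$,
\begin{equation}\label{eqControl}
\sup_n\left[\int_Kp(g-\id)^2\,\lambda_n(dg)+p\Big(\int_K(g-\id)\,\lambda_n(dg)\Big)\right]<\infty .
\end{equation}
\end{enumerate}
\end{defi}

\begin{rema}\label{remaAnyK}
Consider the Borel sets $K\subseteq G$ that are bounded in $E$ and satisfy $\sup_n\lambda_n(K^c)<\infty$. If \eqref{eqControl} holds for one of them, then it holds for all. Indeed, the symmetric difference of two such sets is bounded in $E$ and has bounded $\lambda_n$-mass.
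\end{rema}

The main result of this section is the following.

\begin{theo}\label{theoControl}
If the laws of the walks $\xi^n$ are tight in $\mathbb D$, then the array is controlled.
\end{theo}
\begin{proof}
\emph{Step 1: truncation.} Let $\epsilon\in(0,1)$. By tightness there is a compact $K_0\ni\id$ in $G$ with $\Prob(\xi^n_t\in K_0\ \forall t\le1)\ge1-\epsilon$ for all $n$. The set $K=K_0K_0^{-1}$ is compact and symmetric, and it contains $K_0$. On the above event the first $k_n$ steps belong to $K$. Therefore
$$1-\epsilon\le\mu_n(K)^{k_n}\le e^{-\lambda_n(K^c)},$$
which proves Definition \ref{defiControl}(1).

From now on $\epsilon=1/4$. We fix a relatively compact open set $O\subseteq M$ and prove \eqref{eqControl} for this $K$ and the seminorms $|\cdot|_{O,k}$. The constants and bounded sets below may depend on $O$, but not on $n$.

Choose a closed ball $B\subseteq\R^d$ that contains $g(O)$ for all $g\in K$. Choose an open neighborhood $U$ of $\id$ such that
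\begin{equation}\label{eqU}
\sup_B\|D\tilde u\|\le\tfrac12\qquad\text{whenever } \id+u\in UU^{-1}.
\end{equation}
By tightness there is $\delta\in(0,1]$ with $\Prob(\xi^n_t\in U\ \forall t\le\delta)\ge3/4$ for all $n$. Put $r=\lfloor\delta k_n\rfloor$. After discarding finitely many $n$ we have $r\ge\delta k_n/2$.

Let $g_1,\dots,g_r$ be independent with the conditional law $\mu_n(\cdot\,|K)$. Define $X_0=Y_0=\id$ and
\begin{align*}
X_j&=g_j\circ\dots\circ g_1,&\sigma&=r\wedge\min\{j:X_j\notin K\},\\
Y_j&=g_1\circ\dots\circ g_j,&\tau&=r\wedge\min\{j:Y_j\notin K\cap UU^{-1}\}.
\end{align*}
The original walk stays in $K_0\cap U$ for $r$ steps with probability at least $1/2$. This event forces those steps to lie in $K$, so conditioning does not decrease its probability. Thus $X_0,\dots,X_r\in K_0\cap U$ with probability at least $1/2$. Since $(Y_j)_{j\le r}$ has the law of $(X_r\circ X_{r-j}^{-1})_{j\le r}$, we obtain
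$$\E\sigma\ge r/2,\qquad\E\tau\ge r/2 .$$

\emph{Step 2: new coordinates.} Define
$$F=\frac1{\E\tau}\,\E\sum_{j<\tau}Y_j\in E,\qquad w_j=F\circ g_j-F .$$
The map $F$ lies in the closed convex hull of $K\cap UU^{-1}$, which is bounded in $E$. The operation $u\mapsto u\circ g$ is linear, $Y_{j+1}=Y_j\circ g_{j+1}$, and $g_{j+1}$ is independent of $Y_j\one_{\{j<\tau\}}$. Hence
$$h:=\E w_1=\frac1{\E\tau}\,\E\sum_{j<\tau}(Y_{j+1}-Y_j)=\frac{\E Y_\tau-\id}{\E\tau}.$$
As $Y_\tau\in KK$, the element $rh$ stays in a bounded subset of $E$.

\emph{Step 3: the martingale part.} We have $F\circ X_j-F\circ X_{j-1}=w_j\circ X_{j-1}$. Therefore
$$Z:=\sum_{j=1}^\sigma(w_j-h)\circ X_{j-1}=F\circ X_\sigma-F-\sum_{j=1}^\sigma h\circ X_{j-1}.$$
Here $X_{j-1}\in K$ and $X_\sigma\in KK$. By Step 2 and Lemma \ref{lemmComp}(1), the right-hand side takes its values in a fixed bounded subset of $E$.

Given $p$, use Lemma \ref{lemmComp}(1) and the symmetry of $K$ to choose a Hilbertian $q$ with $p(u)\le q(u\circ g)$ for all $u\in E$ and $g\in K$. For each $\phi\in\Phi$, the variable $\inner{Z}{\phi}$ is a sum of bounded martingale differences, which are orthogonal. We apply this to the functionals that represent $q$ as in \eqref{eqHS}, and add. The result is
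$$\E\,q(Z)^2=\sum_{j=1}^r\E\Big[\one_{\{j\le\sigma\}}\,q\big((w_j-h)\circ X_{j-1}\big)^2\Big]\ge\E\sigma\cdot\E\,p(w_1-h)^2,$$
because $w_j$ is independent of $\{j\le\sigma\}$. We conclude that
\begin{equation}\label{eqW}
r\,p(\E w_1)+r\,\E\,p(w_1)^2\le C_p\qquad\text{for every }p .
\end{equation}

\emph{Step 4: return to the original coordinates.} Put $u=F-\id$ and $v=g_1-\id$. By convexity, $u$ satisfies the bound in \eqref{eqU}. For $x\in O$,
$$w_1(x)=A(x)v(x),\qquad A(x)=I+\int_0^1D\tilde u\big(x+sv(x)\big)\,ds .$$
Let also $A_0(x)=I+D\tilde u(x)$, which is not random. On $O$ both matrices are within $1/2$ of $I$, and their derivatives of each order are bounded by constants. So the derivatives of their inverses are bounded too. It follows that
$$|v|_{O,k}\le C_k|w_1|_{O,k},\qquad|A-A_0|_{O,k}\le C_k|v|_{O,k}.$$
The first inequality and \eqref{eqW} bound $r\,\E|v|_{O,k}^2$. The second one, together with the identity
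$$\E v=A_0^{-1}\big(\E w_1-\E[(A-A_0)v]\big)\quad\text{on }O,$$
then bounds $r\,|\E v|_{O,k}$. The restriction of $\lambda_n$ to $K$ is $k_n\mu_n(K)$ times the law of $g_1$, and $k_n\le2r/\delta$. This proves \eqref{eqControl}.
\end{proof}

Next we derive similar bounds from scalar information on the sums $S^n$. The proof uses the Gaussian averaging of Minlos, as in \cite{Fernique, Mitoma, FM}.

\begin{prop}\label{propScalar}
Suppose that $\inner{S^n_1}{\phi}$ converges in law for every $\phi\in\Phi$. Then both conditions of Definition \ref{defiControl} hold with closed subsets of $G$ that are bounded in $E$ in place of compact ones.
\end{prop}
\begin{proof}
Let $p$, $\phi_j$ and $q$ be as in \eqref{eqHS}. Let $\gamma_j$ be independent standard normal variables, independent of the array. The series $\gamma=\sum_j\gamma_j\phi_j$ converges a.s. in the Hilbert space $\{q'<\infty\}\subseteq\Phi$, and $\inner{u}{\gamma}$ is centered normal with variance $p(u)^2$. Conditioning on the array and looking at a time where $p(S^n_t)$ is maximal, we get
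$$\Prob(|\gamma_1|>1)\;\Prob\Big(\sup_{t\le1}p(S^n_t)>R\Big)\le\Prob\Big(\sup_{t\le1}|\inner{S^n_t}{\gamma}|>R\Big).$$
With a fixed $\phi$ in place of $\gamma$, the right-hand side tends to $0$ as $R\to\infty$, uniformly in $n$, by Theorem \ref{theoClassical}. By dominated convergence the same holds for $\gamma$.

We apply this to a sequence of seminorms defining the topology of $E$. For each $\epsilon\in(0,1)$ we obtain a compact $B_0\subseteq E$ with $\Prob(S^n_t\in B_0\ \forall t\le1)\ge1-\epsilon$ for all $n$. Let $K=\{g\in G:g-\id\in B_0-B_0\}$. As in Step 1 above, $e^{-\lambda_n(K^c)}\ge1-\epsilon$.

Now take $\epsilon=1/2$. Let $g_j$ be independent with law $\mu_n(\cdot\,|K)$, put $v_j=g_j-\id$, and let $\sigma=k_n\wedge\min\{j:v_1+\dots+v_j\notin B_0\}$. Then $\E\sigma\ge k_n/2$, and $Y=v_1+\dots+v_\sigma$ takes its values in a fixed bounded set. For Hilbertian $p$, Wald's identities read
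$$\E Y=\E\sigma\cdot\E v_1,\qquad\E\,p(Y-\sigma\E v_1)^2=\E\sigma\cdot\E\,p(v_1-\E v_1)^2 .$$
The first shows that $k_n\E v_1$ is bounded in $E$. The second then bounds $k_n\E\,p(v_1)^2$.
\end{proof}

\subsection{Regularization of the Limit}

Consider a controlled array, a compact $K$ with $\sup_n\lambda_n(K^c)\le\epsilon$, and a Hilbertian $p$. Removing the steps outside $K$ and centering the others, we find for $t\le T$ that
\begin{equation}\label{eqSums}
\E[1\wedge p(S^n_t)]\le T\epsilon+T\,p\Big(\int_K(g-\id)\,d\lambda_n\Big)+\Big(T\int_Kp(g-\id)^2\,d\lambda_n\Big)^{1/2}.
\end{equation}
Applied to $p/R$ with $R$ large, this shows that $p(S^n_1)$ is bounded in probability for every $p$. Hence the laws of $S_1^n$ are tight in $E$.

\begin{prop}\label{propTriplet}
Suppose that the array is controlled and that $\inner{S^n_1}{\phi}$ converges in law for every $\phi\in\Phi$. Then the finite-dimensional distributions of $(\inner{S^n_t}{\phi})_{t,\phi}$ converge to those of a cylindrical L\'evy process $L$ that satisfies the hypothesis of Theorem \ref{theoFM}. Moreover, there is a triplet whose exponent and generator satisfy
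$$\E\,e^{\mathrm iL_t(\phi)}=e^{t\eta(\phi)},\qquad\lim_{n\to\infty}\A_nf(x)=\A f(x)$$
for all $t\geq 0$, $\phi\in\Phi$, $m\geq 1$, $f\in C_c^\infty(M^m)$ and $x\in M^m$.
\end{prop}
\begin{proof}
The Cram\'er--Wold device, Theorem \ref{theoClassical} and Kolmogorov's extension theorem give the cylindrical L\'evy process $L$. Take $p=|\inner{\cdot}{\phi}|$ in \eqref{eqSums}. As functions of $\phi$, the last two terms are continuous seminorms on $\Phi$, pointwise bounded in $n$. Since $\Phi$ is barrelled, their supremum over $n$ is continuous. As $\epsilon$ is arbitrary, $(L_t:t\le T)$ is equicontinuous. Theorem \ref{theoFM} now provides $\m_0$, $(V_i)$ and $\nu_0$.

We show that $\nu_0$ is carried by $G-\id$. Let $K\ni\id$ be compact with $\sup_n\lambda_n(K^c)\le\epsilon$. Let $(y_j)$ be dense in $M$, and put $P_mu=(u(y_1),\dots,u(y_m))$. The set $P_m(K-\id)$ is compact and contains $0$. So the vague convergence in Theorem \ref{theoClassical} gives
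$$\nu_0\{u:P_mu\notin P_m(K-\id)\}\le\epsilon .$$
By compactness of $K$, these sets increase to $E\setminus(K-\id)$ as $m\to\infty$. This proves the claim. It also shows that the image $\nu$ of $\nu_0$ under $u\mapsto\id+u$ satisfies the conditions of Definition \ref{defiTriplet} relative to $K$.

The sets $B$ and $K-\id$ are bounded in $E$, and their complements have finite $\nu_0$-measure. Truncating by the second set instead of the first therefore replaces $\m_0$ by another element $\m$ of $E$. Thus $L$ has the exponent \eqref{eqExponent}. By Theorem \ref{theoClassical} applied to $g_{n,j}(x)-x$, the numbers $\A_nf(x)$ converge to the right-hand side of \eqref{eqExtrinsic} for every $f\in C_c^\infty(\R^{dm})$.

It remains to prove that the $V_i$, and the element $b\in E$ defined by \eqref{eqDrift}, are vector fields. Let $f\in C_c^\infty(\R^d)$ vanish on $M$; the gradients of such functions span the normal spaces. We have $\A_n(f^2)=0$ on $M$, and in the limit $\sum_i(Df\,V_i)^2=0$. So each $V_i$ is tangent. We also have $\A_nf=0$ on $M$. In the limit this says that $Df\,b$ plus the last two terms of \eqref{eqGenerator} is zero. Those two terms depend only on the restriction of $f$ to $M$, so they vanish. Hence $b$ is tangent.
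\end{proof}

\section{Canonical Representation of L\'evy Flows}\label{secCanonical}

In this section we prove the following theorem. The manifold need not be compact.

\begin{theo}[Canonical representation]\label{theoCanonical}
Let $\xi$ be a L\'evy flow on $M$.
\begin{enumerate}
\item There is a unique triplet $(b,a,\nu)$ whose generator satisfies
\begin{equation}\label{eqHunt}
\lim_{t\downarrow0}\frac{\E f(\xi_t(x))-f(x)}t=\A f(x),\qquad m\geq 1,\ f\in C_c^\infty(M^m),\ x\in M^m .
\end{equation}
\item For a partition $\Delta=\{0=t_0<\dots<t_l=t\}$ put $L^\Delta=\sum_j(\xi_{t_j,t_{j+1}}-\id)$. As the mesh $|\Delta|$ tends to $0$, $L^\Delta$ converges in probability in $E$ to a limit $L_t$. The process $L$ has a version that is a c\`adl\`ag L\'evy process in $E$ with exponent \eqref{eqExponent}.
\item Let $\sum_iV_iW^i$ be the Wiener part of $L$. Let $N$ be the Poisson random measure of the points $(s,\id+L_s-L_{s-})$ at the jump times of $L$; its intensity is $ds\,\nu(dg)$. For each $x\in M$, the process $X_t=\xi_t(x)$ solves
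\begin{equation}\label{eqSDE}
\begin{split}
dX_t={}&\m(X_t)\,dt+\sum_iV_i(X_t)\,dW^i_t+\int_K\big(g(X_{t-})-X_{t-}\big)\,\widetilde N(dt,dg)\\
&+\int_{K^c}\big(g(X_{t-})-X_{t-}\big)\,N(dt,dg).
\end{split}
\end{equation}
\item The processes $\xi$ and $L$ generate the same completed filtration, and the triplet determines the law of $\xi$.
\end{enumerate}
\end{theo}

We need two lemmas. Given a sequence $h_n\to0$ in $(0,1]$, the \emph{sampled array} consists of the laws $\mu_n$ of $\xi_{h_n}$ and the integers $k_n=\lfloor1/h_n\rfloor$. Its walks can be realized as $\xi^n_t=\xi_{h_n\lfloor k_nt\rfloor}$, and these converge a.s. in $\mathbb D$ to $\xi$. By Theorem \ref{theoControl}, every sampled array is controlled.

\begin{lemm}\label{lemmSmallTime}
Let $T\ge1$ and $\epsilon\in(0,1)$. There is a compact $K\subseteq G$ that contains all the increments $\xi_{r,s}$, $r\le s\le T$, with probability at least $1-\epsilon$. For this $K$ and every $p$,
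$$\E\big[p(\xi_h-\id)^2\one_K(\xi_h)\big]+p\big(\E[(\xi_h-\id)\one_K(\xi_h)]\big)\le C_p\,h,\qquad0<h\le1 .$$
\end{lemm}
\begin{proof}
The law of $\xi$ is tight in $\mathbb D$, so we can take $K=K_0K_0^{-1}$ as in Step 1 of the proof of Theorem \ref{theoControl}. As there, $\lfloor1/h\rfloor\,\Prob(\xi_h\notin K)\le-\log(1-\epsilon)$. By Remark \ref{remaAnyK}, every sampled array satisfies \eqref{eqControl} with this $K$. Hence the left-hand side, divided by $h$, is bounded along every sequence $h_n\to0$. It is also bounded for $h$ away from $0$.
\end{proof}

\begin{lemm}\label{lemmRiemann}
The limit $L_t$ in Theorem \ref{theoCanonical}(2) exists, and
\begin{equation}\label{eqRiemann}
\xi_t=\id+\lim_{|\Delta|\to0}\sum_j(L_{t_{j+1}}-L_{t_j})\circ\xi_{t_j}\qquad\text{in probability in }E .
\end{equation}
\end{lemm}
\begin{proof}
Let $|\Delta|\le1$ and let $\Delta'=\{s_i\}$ refine $\Delta$. Let $\bar s_i$ be the last point of $\Delta$ not exceeding $s_i$, and put $v_i=\xi_{s_i,s_{i+1}}-\id$ and $\alpha_i=\xi_{\bar s_i,s_i}$. Since $\xi_{r,s_{i+1}}-\xi_{r,s_i}=v_i\circ\xi_{r,s_i}$ for $r\le s_i$, we have
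\begin{align}
L^\Delta-L^{\Delta'}&=\sum_i(v_i\circ\alpha_i-v_i),\label{eqR1}\\
\xi_t-\id-\sum_iv_i\circ\xi_{\bar s_i}&=\sum_i(v_i\circ\alpha_i-v_i)\circ\xi_{\bar s_i}.\label{eqR2}
\end{align}
We treat both sums at once, with $\beta_i=\id$ in the first case and $\beta_i=\xi_{\bar s_i}$ in the second. Take $K$ from Lemma \ref{lemmSmallTime} with $T\ge t$, and put
$$v_i'=v_i\one_K(\xi_{s_i,s_{i+1}}),\qquad T_iu=\one_K(\alpha_i)\one_K(\beta_i)\,(u\circ\alpha_i-u)\circ\beta_i .$$
With probability at least $1-\epsilon$, the sum in question equals $\sum_iT_iv_i'$.

Let $p$ be Hilbertian. By Lemma \ref{lemmComp} there is a $q$ such that $p(T_iu)\le\theta_i\,q(u)$, where $\theta_i=q(\alpha_i-\id)\one_K(\alpha_i)$. Lemma \ref{lemmSmallTime} gives
$$\E\theta_i^2\le C|\Delta|,\qquad\E\,q(v_i')^2+q(\E v_i')\le C(s_{i+1}-s_i).$$
The operator $T_i$ and the number $\theta_i$ depend only on the path up to time $s_i$, of which $v'_i$ is independent. So the terms $T_i(v_i'-\E v_i')$ are martingale differences, and
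$$\E\,p\Big(\sum_iT_i(v_i'-\E v_i')\Big)^2\le Ct|\Delta|,\qquad\E\,p\Big(\sum_iT_i\,\E v_i'\Big)\le Ct|\Delta|^{1/2}.$$
Since $\epsilon$ is arbitrary, \eqref{eqR1} and \eqref{eqR2} tend to $0$ in probability as $|\Delta|\to0$, uniformly in $\Delta'$.

Comparing two partitions with their common refinement, we see from \eqref{eqR1} that $L^\Delta$ is Cauchy in probability. Hence $L_t$ exists. If $|\Delta'|\to0$ with $\Delta$ fixed, then $\sum_iv_i\circ\xi_{\bar s_i}$ tends to the sum in \eqref{eqRiemann}. So \eqref{eqRiemann} follows from \eqref{eqR2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoCanonical}]
For a sampled array, $S^n_t$ is a sum $L^\Delta$ over a partition of $[0,t]$ with mesh tending to $0$, except for a last increment that tends to $0$ in probability. Hence $S^n_t\to L_t$ in probability. Proposition \ref{propTriplet} and Theorem \ref{theoFM} now give a triplet for which (2) holds, and they give \eqref{eqHunt} along $(h_n)$, since $k_nh_n\to1$. By Theorem \ref{theoClassical} the limit $\A f(x)$ depends only on the law of $L_1$, and so not on $(h_n)$. Together with Lemma \ref{lemmUnique} this proves (1).

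The increments of $L$ over an interval are functions of the increments of $\xi$ in that interval. So the $W^i$ and $N$ are Brownian motions and a Poisson measure in the filtration of $\xi$. Extend the coefficients of \eqref{eqSDE} to $\R^d$ by $u\mapsto\tilde u$. By \eqref{eqVi} and Definition \ref{defiTriplet}, the first three coefficients are locally Lipschitz maps into $\R^d$, $\ell^2(\R^d)$ and $L^2(K,\nu;\R^d)$ respectively.

Now evaluate \eqref{eqRiemann} at $x$ and insert the representation of $L$ from Theorem \ref{theoFM}, truncated by $K-\id$. The sum becomes the integral over $(0,t]$ of the right-hand side of \eqref{eqSDE}, with $X_{s-}$ replaced by $X_{t_j}$ for $s\in(t_j,t_{j+1}]$. These step processes converge pointwise to $X_{s-}$, and they are bounded by $\sup_{r<s}|X_r|$. Dominated convergence for stochastic integrals, after localization, proves (3).

Equation \eqref{eqSDE} has locally Lipschitz coefficients apart from a jump term of finite rate. By localization, Picard iteration and interlacing (see \cite{Applebaum}, Chapter 6), its solution is pathwise unique and is an adapted functional of $(W^i)$ and $N$ that depends only on the coefficients and on $x$. Applying this to a countable dense set of starting points proves (4).
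\end{proof}

\begin{rema}
By \eqref{eqSDE}, the jumps $\xi_s\circ\xi_{s-}^{-1}$ are the points of $N$. Thus $\xi$ is continuous exactly when $\nu=0$, which is the case treated in \cite{Baxendale}. In general, $\sum_{s\le t}p(\xi_s\circ\xi_{s-}^{-1}-\id)^2<\infty$ a.s. for every $p$.
\end{rema}

\begin{exam}
The theorem fails for $C^1$ diffeomorphisms. Let $h$ be a $C^1$ diffeomorphism of $\R$ whose derivative has infinite variation on every interval, and let $W$ be a Brownian motion. Then $\xi_t(x)=h(h^{-1}(x)+W_t)$ has stationary independent increments in the group of $C^1$ diffeomorphisms. But $\xi_t(x)$ is not a semimartingale, because $h$ is not a difference of convex functions (see \cite{CJPS}).
\end{exam}

\section{Characteristics and the Central Limit Problem}\label{secCompact}

On a non-compact manifold some triplets do not come from a flow; an example is $(b,0,0)$ with $b$ incomplete. We now show that on a compact manifold they all do.

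\begin{assu}
In this section $M$ is compact, and $|u|_k=|u|_{M,k}$ is the $C^k$ norm.
\end{assu}

For $g\in G$, the matrix $\Gamma_g=(D\tilde g)^{\top}D\tilde g+I-\Pi$ is positive definite on $M$, and $J_g=(\det\Gamma_g)^{1/2}$ is the Jacobian of $g$. By the Birkhoff--Kakutani theorem we can fix a right-invariant metric $\varrho$ that defines the topology of $G$.

\begin{lemm}\label{lemmCompact}
A subset of $G$ is relatively compact if and only if it is bounded in $E$ and its Jacobians are bounded away from $0$. The metric $\varrho$ is complete.
\end{lemm}
\begin{proof}
The two conditions are clearly necessary. If they hold, the inverses are also bounded in $E$, by the formulas for the derivatives of an inverse map. So any sequence in the set has a subsequence along which $g_n$ and $g_n^{-1}$ converge in $E$. The two limits are inverse to each other.

Let $(g_n)$ be Cauchy for $\varrho$. For each $k$ there is an $l$ such that $g_n\circ g_l^{-1}$ is within $1$ of $\id$ in $C^k$ and has Jacobian at least $1/2$, for all $n\ge l$. Hence $(g_n)$ is relatively compact, and it converges.
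\end{proof}

\begin{prop}\label{propConvergence}
Consider a controlled array and a triplet with generator $\A$. Suppose that $\A_nf\to\A f$ pointwise for all $m$ and $f\in C^\infty(M^m)$. Then $\xi^n$ converges in law in $\mathbb D$ to a L\'evy flow with that triplet.
\end{prop}
\begin{proof}
\emph{Step 1: compact containment.} Fix $T,\epsilon>0$ and a compact $K\ni\id$ with $\sup_n\lambda_n(K^c)\le\epsilon$. In this step we replace the steps outside $K$ by $\id$. This changes the walk on $[0,T]$ with probability at most $T\epsilon$.

For $z=(u,w)\in E\times C^\infty(M)$ put
$$R_gz=(u,\,wJ_g)\circ g^{-1},\qquad\|z\|_k^2=\sum_{j\le k}\int_M|\nabla^jz|^2 .$$
The chain rule gives $R_{g\circ h}=R_gR_h$. It also gives $\nabla(f\circ g^{-1})\circ g=C_g\nabla f$ for smooth $f$, where $C_g=D\tilde g\,\Gamma_g^{-1}$. By a change of variables,
$$\|R_gz\|_k^2=\sum_{j\le k}\int_M\big|(C_g\nabla)^j(u,\,wJ_g)\big|^2J_g .$$
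The integrand at $y$ is a quadratic form in $(\nabla^jz(y))_{j\le k}$. Its matrix $H_g(y)$ is a polynomial, with smooth coefficients, in $\nabla g(y),\dots,\nabla^{k+1}g(y)$ and $(\det\Gamma_g(y))^{\pm1/2}$. For $g\in K$ these derivatives are bounded and the determinant is bounded away from $0$. So Taylor's formula gives
$$\|H_g(y)-H_{\id}(y)-\Lambda_y(g-\id)\|\le C|g-\id|_{k+1}^2,\qquad g\in K,$$
with linear maps $\Lambda_y$ such that $\|\Lambda_yv\|\le C|v|_{k+1}$. Integrating in $g$ and using \eqref{eqControl}, we find
$$\E\|R_{g_{n,1}}z\|_k^2\le(1+c_k/k_n)\,\|z\|_k^2,$$
where $c_k$ does not depend on $n$ or $z$.

Let $z_j=R_{g_{n,j}}\cdots R_{g_{n,1}}(\id,1)$. Then $(1+c_k/k_n)^{-j}\|z_j\|_k^2$ is a non-negative supermartingale. By the maximal inequality there are constants $r_k$, independent of $n$, such that with probability at least $1-\epsilon$ we have $\|z_j\|_k\le r_k$ for all $k$ and all $j\le Tk_n$. Now $z_j=(h,1/J_h)$, where $h$ is the inverse of $g_{n,j}\circ\dots\circ g_{n,1}$. By the Sobolev embedding and Lemma \ref{lemmCompact}, on this event all these $h$ lie in a fixed compact subset of $G$, and so do their inverses. Thus the original walk stays in a fixed compact set on $[0,T]$ with probability at least $1-(T+1)\epsilon$.

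\emph{Step 2: uniform convergence of the generators.} Split the integral that defines $\A_nf$ over $K$ and $K^c$. By Taylor's formula and \eqref{eqControl}, the first part is bounded in $C^1(M^m)$. The second part is at most $2\epsilon\sup|f|$ in absolute value. As $\epsilon$ is arbitrary, $(\A_nf)$ is relatively compact in $C(M^m)$. Hence $\A_nf\to\A f$ uniformly.

\emph{Step 3: tightness.} Summing over the steps gives
\begin{equation}\label{eqDynkin}
\E f(\xi^n_t(x))-f(x)=\int_0^{\lfloor k_nt\rfloor/k_n}\E\,\A_nf(\xi^n_s(x))\,ds .
\end{equation}
The laws of $\xi^n_t$, for $n\ge1$ and $t\le1$, are tight by Step 1. By \eqref{eqDynkin}, any limit of them along which $t\to0$ fixes each $x$ a.s., and so it is $\delta_{\id}$. Therefore
\begin{equation}\label{eqAldous}
\lim_{t\to0}\,\sup_n\Prob\big(\varrho(\xi^n_t,\id)>\epsilon\big)=0\qquad\text{for every }\epsilon>0 .
\end{equation}
The steps that follow a stopping time are independent of the past, and $\varrho$ is right-invariant. So \eqref{eqAldous} implies Aldous' condition (\cite{Kallenberg}, Theorem 16.11). With Step 1, this shows that $(\xi^n)$ is tight in $\mathbb D$.

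\emph{Step 4: identification.} Let $\xi$ be a limit along a subsequence. By \eqref{eqAldous} it has no fixed discontinuities, so all finite-dimensional distributions converge. Its increments are therefore independent. They are also stationary, because $\lfloor k_nt\rfloor-\lfloor k_ns\rfloor$ and $\lfloor k_n(t-s)\rfloor$ differ by at most one and $g_{n,1}\to\id$ in probability. Thus $\xi$ is a L\'evy flow. By Step 2 and \eqref{eqDynkin},
$$\E f(\xi_t(x))-f(x)=\int_0^t\E\,\A f(\xi_s(x))\,ds .$$
Hence \eqref{eqHunt} holds, and $\xi$ has the given triplet. By Theorem \ref{theoCanonical}(4), all subsequential limits have the same law.
\end{proof}

A \emph{continuous convolution semigroup} on $G$ is a family of Borel probability measures $(\mu_t)_{t\geq 0}$ with $\mu_{s+t}=\mu_s*\mu_t$ and $\mu_t\to\mu_0=\delta_{\id}$ weakly as $t\to0$.

\begin{theo}[L\'evy--Khintchine--Hunt theorem]\label{theoHunt}
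The relation
$$\lim_{t\downarrow0}\frac1t\int_G(f\circ g-f)\,\mu_t(dg)=\A f,\qquad m\geq 1,\ f\in C^\infty(M^m),$$
with $\A$ as in \eqref{eqGenerator}, is a bijection between the continuous convolution semigroups on $G$ and the triplets. A Borel measure $\nu$ on $G\setminus\{\id\}$ is the L\'evy measure of such a semigroup if and only if
\begin{equation}\label{eqLevyMeasure}
\int_G1\wedge|g-\id|_k^2\;\nu(dg)<\infty\qquad\text{for every }k\in\N .
\end{equation}
\end{theo}
\begin{proof}
Given a semigroup, Kolmogorov's theorem provides a $G$-valued process with independent increments $\xi_{s,t}$ of law $\mu_{t-s}$. The conditional probability of $\{\varrho(\xi_t,\xi_s)>\epsilon\}$ given the past at time $s$ equals $\mu_{t-s}(\varrho(\cdot,\id)>\epsilon)$. This is not random, and it tends to $0$ with $t-s$. Since $\varrho$ is complete, the Dynkin--Kinney criterion (\cite{GikhmanSkorokhod}, Chapter III, \S4) gives a c\`adl\`ag version. So the semigroups correspond to the laws of L\'evy flows. By Theorem \ref{theoCanonical}, each semigroup has a unique triplet and is determined by it.

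Conversely, let $(b,a,\nu)$ be a triplet relative to $K$. The set $D_n=\{g:|g-\id|_0>1/n\}$ has finite $\nu$-measure. Put $b_n=b-\int_{K\cap D_n}\ell\,d\nu$ and
$$\theta_{n,r}=r\,\delta_{\exp(b_n/r)}+\frac{r^2}2\sum_{i\le n}\big(\delta_{\exp(V_i/r)}+\delta_{\exp(-V_i/r)}\big),$$
where $\exp V$ is the time-one map of the vector field $V$. In $E$ we have
$$\exp(sV)=\id+sV+\tfrac12s^2D\tilde V\,V+O(s^3).$$
Fix $n$, let $r\to\infty$, and write $v=g-\id$. Then the atoms of $\theta_{n,r}$ tend to $\id$, and
\begin{gather*}
\int v\,d\theta_{n,r}\to b_n+\frac12\sum_{i\le n}D\tilde V_i\,V_i,\qquad\int|v|_k^2\,d\theta_{n,r}\to\sum_{i\le n}|V_i|_k^2,\\
\int v(x)\otimes v(y)\,d\theta_{n,r}\to\sum_{i\le n}V_i(x)\otimes V_i(y)\quad\text{uniformly in }x,y .
\end{gather*}
Choose $r_n$ so that the atoms are within $1/n$ of $\id$ in $C^n$ and these three errors are at most $1/n$, the first in $C^n$ and the second for all $k\le n$. Let $\lambda_n$ be $\nu|_{D_n}+\theta_{n,r_n}$ plus an atom at $\id$ that makes the total mass an integer $k_n\ge n$. Put $\mu_n=\lambda_n/k_n$.

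The union of $K$, $\{\id\}$ and the atoms of all the $\theta_{n,r_n}$ is compact. For this set, \eqref{eqControl} follows from \eqref{eqVi}, \eqref{eqEll} and the choice of $b_n$. Definition \ref{defiControl}(1) holds because the finite measure $\nu|_{K^c}$ is tight. So the array is controlled. By Taylor's formula,
$$\A_nf=bf+\frac12\sum_{i\le n}V_i^2f+\int_{D_n}\big(f\circ g-f-\one_K(g)\,\ell(g)f\big)\,\nu(dg)+o(1),$$
which tends to $\A f$. Proposition \ref{propConvergence} now yields a L\'evy flow with the given triplet.

Finally, the L\'evy measure of a triplet clearly satisfies \eqref{eqLevyMeasure}. If \eqref{eqLevyMeasure} holds, choose $R_k$ with $\nu(|g-\id|_k>R_k)\le2^{-k}$, and let
$$K=\{g\in G:\ \min J_g\ge1/2\ \text{ and }\ |g-\id|_k\le R_k\text{ for all }k\}.$$
This set is compact by Lemma \ref{lemmCompact}. The set $\{\min J_g<1/2\}$ misses a $C^1$ neighborhood of $\id$, so it has finite measure. Hence $\nu(K^c)<\infty$, and $(0,0,\nu)$ is a triplet relative to $K$.
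\end{proof}

Our last result says that the compositions converge exactly when the sums converge against each test distribution, provided that the steps do not degenerate.

\begin{theo}[Central limit problem]\label{theoCLT}
For any array on $G$ the following are equivalent:
\begin{enumerate}
\item The walks $\xi^n$ converge in law in $\mathbb D$.
\item For every $\phi\in\Phi$ the real random variables $\sum_{j\le k_n}\inner{g_{n,j}-\id}{\phi}$ converge in law, and
\begin{equation}\label{eqJacobian}
\lim_{\epsilon\to0}\,\sup_n\,k_n\,\mu_n\{g:\min J_g<\epsilon\}=0 .
\end{equation}
\end{enumerate}
In that case the limit in (1) is a L\'evy flow, and $\E\,e^{\mathrm i\inner{S^n_1}{\phi}}\to e^{\eta(\phi)}$, where $\eta$ is the exponent of its triplet.
\end{theo}
\begin{proof}
Assume (2). Intersect the bounded sets of Proposition \ref{propScalar} with $\{\min J_g\ge\epsilon\}$. The intersections are compact by Lemma \ref{lemmCompact}. So \eqref{eqJacobian} and Remark \ref{remaAnyK} show that the array is controlled. Propositions \ref{propTriplet} and \ref{propConvergence} give (1) and the last assertion.

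Assume (1). By Theorem \ref{theoControl} the array is controlled. Then \eqref{eqJacobian} follows from Lemma \ref{lemmCompact}, and the laws of $S^n_1$ are tight in $E$ by \eqref{eqSums}. Take a subsequence along which these laws converge. Along it (2) holds. By the first part of the proof, the limit in (1) is a L\'evy flow, and the limit of $S^n_1$ along the subsequence has Fourier transform $e^\eta$, where $\eta$ is the exponent of that flow. This does not depend on the subsequence, so $S^n_1$ converges in law.
\end{proof}

\end{document}
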